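# Self-similar sets of dimension greater than one with maximal Hausdorff measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-similar set $K$ of similarity dimension $s$ satisfies $\mathcal H^s(K)\le |K|^s$, where $|K|$ is its diameter. It has been an open question whether the inequality is always strict when $s>1$. We prove that it is always strict in the plane, but not in $\mathbb R^3$. For every $s\in(1,2)$ we construct a strongly separated self-similar set in $\mathbb R^3$ of dimension $s$ with $\mathcal H^s(K)=|K|^s$.

## 1. Introduction

Let $\{\phi_i\}$ be a finite system of contracting similarities of $\mathbb R^d$ with ratios $\rho_i$, and let $K=\bigcup_i\phi_i(K)$ be its attractor. We always assume that $K$ is not a single point. The similarity dimension $s$ is defined by $\sum_i\rho_i^s=1$. Under the open set condition it equals the Hausdorff dimension, and $0<\mathcal H^s(K)\le |K|^s$ [6]. Here $\mathcal H^s$ is defined through sums $\sum|U_i|^s$, with no normalising factor. The *strong separation condition* (SSC) says that the pieces $\phi_i(K)$ are disjoint.

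### Previous results

On the line, exact values of $\mathcal H^s(K)$ were found by Marion [8] and Ayer–Strichartz [1]. Qiu [10] extended their method to overlapping systems of generalized finite type. The equality $\mathcal H^s(K)=|K|^s$ occurs for every $s\in(0,1]$.

For $s>1$, the best results we know are the following.

* He, Luo and Zhou proved that $\mathcal H^s(K)<|K|^s$ if the convex hull of $K$ is a polytope ([5, Corollary 1.6], as quoted in [7]). In the presence of irrational rotations the hull need not be a polytope, even in the plane [11].
* Ma and Wu [7], answering a question of Z.-Y. Wen, proved that for all $s\in(0,d)$ and $c\in(0,1)$ there is a self-similar $K\subset\mathbb R^d$ with the SSC, dimension $s$, and $\mathcal H^s(K)=c|K|^s$. Their proof uses the intermediate value theorem and does not reach $c=1$.

Ma and Wu state the remaining problem as follows:

> It remains an open question whether $\mathcal H^s(K)<|K|^s$ for any self-similar set $K\subset\mathbb R^d$ with similarity dimension $s>1$.

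They also note that for non-integer $s>1$, "not a single example is known for which the exact value of $\mathcal H^s(K)$ is computed". See [12] for related problems.

### New results

We settle the question in every ambient dimension.

**Theorem A.** *For every $s\in(1,2)$ and $d\ge3$ there is a self-similar set $K\subset\mathbb R^d$ with the SSC and dimension $s$ such that $\mathcal H^s(K)=|K|^s$.*

**Theorem B.** *Every self-similar set $K\subset\mathbb R^2$ of similarity dimension $s>1$ satisfies $\mathcal H^s(K)<|K|^s$. No separation condition is assumed, and arbitrary rotations and reflections are allowed.*

The sets in Theorem A are constructed directly. They are therefore examples of non-integer dimension greater than one whose Hausdorff measure is computed exactly. Together with the theorem of Ma and Wu, our results give the following.

**Corollary.** *Let $1<s<2$. As $K$ ranges over the $s$-dimensional self-similar sets in $\mathbb R^d$ with the open set condition, the set of values of $\mathcal H^s(K)/|K|^s$ is $(0,1)$ if $d=2$, and $(0,1]$ if $d\ge3$.*

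We do not determine whether equality can also occur when $2\le s<d$.

### Method

We use the mechanism of Qiu's paper [10], which builds on [1, 8, 9]. The Hausdorff measure is the reciprocal of a maximal density. A blow-up principle reduces the search to sets that meet two pieces. Finally, a candidate set cannot be improved by trimming if its ends carry enough mass.

When $s<1$ the last step comes easily, since trimming a length $\varepsilon$ costs mass of order $\varepsilon^s\gg\varepsilon$. When $s>1$, the mass has to come from tiny flat faces of $K$ that are almost perpendicular to a diameter. The rotations must align such faces exponentially well, along a geometric sequence of generations.

In $\mathbb R^3$ we achieve this with a reflection version of the recursion in Grover's $\pi/3$ fixed-point quantum search [4]. In the plane, angles add, and a Diophantine argument shows that such alignment is impossible.

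## 2. The density principle

For a finite word $w$, write $\phi_w$ for the corresponding composition, $\rho_w$ for its ratio, and $K_w=\phi_w(K)$. Two words are *incomparable* if neither is a prefix of the other. The natural measure $\mu$ is the probability measure satisfying $\mu=\sum_i\rho_i^s\,\mu\circ\phi_i^{-1}$.

The next lemma is known (compare [3, 9, 10]). We include its short proof.

**Lemma 1.**

(a) *For every set $U$ we have $\mathcal H^s(K\cap U)\le|U|^s$. For incomparable $v,w$ we have $\mathcal H^s(K_v\cap K_w)=0$.*

(b) *Assume the SSC. If $\mu(U)\le(|U|/|K|)^s$ for every compact $U\subset K$ meeting at least two pieces, then $\mathcal H^s(K)=|K|^s$.*

*Proof.* (a) If sets $U_i\subset K$ cover $K$, then so do the sets $\phi_w(U_i)$ with $w$ of length $n$. The sum of the $s$-th powers of the diameters is unchanged. Letting $n\to\infty$ gives $\mathcal H^s(K)\le\sum|U_i|^s$ for every countable cover. In particular $\mathcal H^s(K)\le |K|^s$. It also follows that $\mathcal H^s(K)\le|U|^s+\mathcal H^s(K\setminus\overline U)$, which gives the first assertion. The second follows from $\sum_w\mathcal H^s(K_w)=\mathcal H^s(K)<\infty$, where $w$ runs over the words of any fixed length.

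(b) Points are $\mu$-null. If $U\subset K$ is compact and $|U|>0$, take the longest word $w$ with $U\subset K_w$. Then $\phi_w^{-1}U$ meets two pieces, so
$$\mu(U)=\rho_w^s\,\mu(\phi_w^{-1}U)\le(|U|/|K|)^s.$$
The mass distribution principle [2] gives $\mathcal H^s(K)\ge|K|^s$. ∎

## 3. An orbit with exponentially close returns

Identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$, and put
$$e=(0,1),\qquad \zeta=\exp(i\pi/3),\qquad R(\xi,t)=(\zeta\xi,t),\qquad v_\pm=(\exp(\mp i\pi/6),0).$$
We identify the signs $\pm$ with $\pm1$. Note that $R^{\pm1}v_\pm=v_\mp$ and $\langle v_+,v_-\rangle=1/2$.

Fix $0<r\le1/10$. Let $J$ be the reflection in the plane orthogonal to the unit vector
$$\alpha_0=\sqrt{1-r^2}\,v_+-re.$$
For a positive integer $n=3^kl$ with $3\nmid l$, define
$$\tau_n=2r^{3^k},\qquad
\chi(n)=\begin{cases}(-1)^k,& l\equiv1\pmod 3,\\ (-1)^{k+1},& l\equiv2\pmod 3.\end{cases}$$
Thus $2r^n\le\tau_n\le2r$. Set $\chi(0)=1$ and define unit vectors
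$$u_0=e,\qquad u_{n+1}=JR^{\chi(n)}u_n.$$

**Lemma 2.** *For every $n\ge1$,*
$$|u_n-e|\le5r,\qquad |u_n-e-\tau_nv_{\chi(n)}|\le2r\tau_n.$$
*If $n$ is a power of $3$, then $|u_n-e|=2r^n$.*

*Proof.* Put $z_k=r^{3^k}$ and $\sigma_k=(-1)^k$. Define recursively $J_k$ to be the reflection in $\alpha_k^\perp$, and $\alpha_{k+1}=-J_kR^{-\sigma_k}\alpha_k$. Then $J_0=J$, and conjugation gives
$$J_{k+1}=J_kR^{-\sigma_k}J_kR^{\sigma_k}J_k. \tag{1}$$

We claim that $\alpha_k=(\xi_k,-z_k)$ for some $\xi_k\in\mathbb C$. If this holds for $k$, then $2\langle\alpha_k,R^{\pm1}\alpha_k\rangle=1+z_k^2$, so
$$\alpha_{k+1}=(1+z_k^2)\alpha_k-R^{-\sigma_k}\alpha_k
=\big((\zeta^{\sigma_k}+z_k^2)\xi_k,\,-z_k^3\big).$$
Here we used $\zeta+\zeta^{-1}=1$. This proves the claim. It also shows that
$$|(\xi_k,0)-v_{\sigma_k}|\le r^2+\sum_{j<k}z_j^2\le3r^2.$$
Consequently
$$J_ke=e+2z_k\alpha_k,\qquad |\alpha_k-v_{\sigma_k}|\le r+3r^2. \tag{2}$$

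The definition of $\chi$ gives
$$\chi(n+j)=\chi(j)\qquad\text{if }3^k\mid n\text{ and }0<j<3^k. \tag{3}$$
By (1), (3) and induction, $J_k=JR^{\chi(3^k-1)}J\cdots JR^{\chi(1)}J$. Hence
$$u_{n+3^k}=J_kR^{\chi(n)}u_n\qquad\text{if }3^k\mid n. \tag{4}$$
In particular $u_{3^k}=J_ke$, which proves the last assertion.

By (2) and (4), $|u_{n+3^k}-e|\le|u_n-e|+2z_k$ when $3^k\mid n$. Building up $n$ from its ternary expansion, largest powers first, we obtain
$$|u_n-e|\le4\sum_{j\ge k}z_j\le5z_k\qquad\text{if }3^k\mid n. \tag{5}$$
This gives $|u_n-e|\le 5r$.

Finally, write $n=n'+3^k$ or $n=n'+2\cdot3^k$, with $3^{k+1}\mid n'$.

* In the first case $\chi(n)=\sigma_k$, and (4) and (5) give $|u_n-J_ke|\le5z_k^3$.
* In the second case $\chi(n)=-\sigma_k$, and (4) gives $u_n=R^{\sigma_k}J_ku_{n'+3^{k+1}}$. Hence $|u_n-R^{\sigma_k}J_ke|\le5z_k^3$.

In both cases (2) yields
$$|u_n-e-2z_kv_{\chi(n)}|\le2z_k(r+3r^2)+5z_k^3\le4rz_k=2r\tau_n.\qquad∎$$

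## 4. Flat faces almost tangent to a sphere

Let $B$ be the closed unit ball of $\mathbb R^3$. Fix unit vectors $e,p$ and numbers $0<\beta\le1/2$ and $0<r\le\beta/48$. Identify $e^\perp$ with $\mathbb C$ and use the notation of Section 3. We call the following collection of objects a *module*.

First define
$$b_\pm=(1-\beta)e+\beta v_\pm,\qquad f_\pm(x)=b_\pm+rR^{\mp1}Jx.$$
Since $|b_\pm|\le1-\beta/2$, both maps send $B$ into $B$. For $n\ge1$ let
$$x_n=\lim_{N\to\infty}f_{\chi(n)}\circ\cdots\circ f_{\chi(N)}(0)\in B,$$
so that $x_n=f_{\chi(n)}(x_{n+1})$. Directly from the definitions,
$$\langle f_{\chi(n)}x-f_{\chi(n)}y,u_n\rangle=r\langle x-y,u_{n+1}\rangle,\qquad
\langle f_\pm x,e\rangle=1-\beta+r\langle x,u_1\rangle. \tag{6}$$

Next define a height and a disc:
$$H=1-\beta+r\langle x_1,u_1\rangle,\qquad
D=\{He+\xi:\ \xi\perp e,\ |\xi|\le\beta/4\}\subset B.$$

Finally, choose an orthogonal map $O$ with $Ou_1=p$, and put
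$$h(x)=p+\tfrac{\beta r}{4}\,O(x-x_1).$$

The map $h$ does not send $B$ into $B$. We therefore work with the smaller compact set
$$Z=\Big\{x\in B:\ \langle x,e\rangle\le H,\ \text{ and }\ \langle x_n-x,u_n\rangle\ge\tfrac{\beta}{8}r^n|x_n-x|^2\ \text{ for all }n\ge1\Big\}.$$

**Lemma 3.**

(a) *$Z$ contains $\{y\in B:\langle y,e\rangle\le1-2\beta\}$.*

(b) *$Z$ is mapped into itself by $f_\pm$, and by every map $g(x)=\lambda x+(1-\lambda)q$ with $q\in D$ and $0<\lambda\le r$.*

(c) *$h(Z)\subset B$.*

(d) *Let $n$ be a power of $3$, and let $\Phi_n=h\circ f_{\chi(1)}\circ\cdots\circ f_{\chi(n-1)}$. This map has ratio $\beta r^n/4$, and*
$$|\Phi_n(x)|>1-r^{2n}\qquad\text{whenever }x\in B\text{ and }\langle x,e\rangle\ge H-r^n.$$

*Proof.* Let $3^k$ be the largest power of $3$ dividing $n$. By (3) and (6),
$$H-\langle x_n,e\rangle=r\langle x_1-x_{n+1},u_1\rangle
=r^{3^k}\langle x_{3^k}-x_{n+3^k},u_{3^k}\rangle.$$
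All the numbers $\langle x_j,e\rangle$ are within $r$ of $1-\beta$, and $|u_{3^k}-e|\le5r$. So the last inner product has modulus at most $12r$, and
$$|H-\langle x_n,e\rangle|\le6r\tau_n.$$
Also $\langle x_n,v_{\chi(n)}\rangle\ge\beta-r$. Lemma 2 now gives, for every $y\in B$,
$$\langle x_n-y,u_n\rangle\ge H-\langle y,e\rangle+\tau_n\big(\beta-\langle y,v_{\chi(n)}\rangle-11r\big). \tag{7}$$
Since $|x_n-y|\le2$, the $n$-th inequality in the definition of $Z$ holds for $y$ as soon as the right side of (7) is at least $\beta r^n/2$.

(a) Here $H-\langle y,e\rangle\ge\beta-r$. The right side of (7) is therefore at least $\beta-r-\tau_n\ge\beta-3r\ge\beta/2$.

(b) Let $x\in Z$, and let $y\in B$ be its image under one of these maps. We have $\langle y,e\rangle\le H$. This is clear for $g$. For $f_\pm$ it follows from (6) and $\langle x,u_1\rangle\le\langle x_1,u_1\rangle$.

Now fix $n$. If $y=f_{\chi(n)}(x)$, then
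$$\langle x_n-y,u_n\rangle=r\langle x_{n+1}-x,u_{n+1}\rangle
\ge\tfrac\beta8r^{n+2}|x_{n+1}-x|^2=\tfrac\beta8r^n|x_n-y|^2.$$
If $y=f_{-\chi(n)}(x)$ or $y=g(x)$, then $\langle y,v_{\chi(n)}\rangle\le\beta/2+r$. The right side of (7) is then at least
$$\tau_n(\beta/2-12r)\ge\tau_n\beta/4\ge\beta r^n/2.$$

(c) Put $\rho=\beta r/4$. For $x\in Z$, the inequality with $n=1$ gives
$$|h(x)|^2=1-2\rho\langle x_1-x,u_1\rangle+\rho^2|x_1-x|^2\le1.$$

(d) By (a) and (b), $0\in Z$ and hence $x_n\in Z$. So $\langle x_n,e\rangle\le H$. Since $|u_n-e|=2r^n$, we get $\langle x_n-x,u_n\rangle\le5r^n$. By (6),
$$1-\langle\Phi_n(x),p\rangle=\tfrac\beta4r^n\langle x_n-x,u_n\rangle\le\tfrac{5\beta}4r^{2n}<r^{2n}.\qquad∎$$

## 5. Proof of Theorem A

It suffices to treat $d=3$, since a similarity $\phi$ of ratio $\rho$ extends to $\mathbb R^3\times\mathbb R^{d-3}$ by $(x,y)\mapsto(\phi(x),\rho y)$.

Fix $s\in(1,2)$. As in [7], most of the mass will be carried by many small, evenly spread homothetic pieces. Several modules will supply the mass near the ends of the diameters.

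### 5.1. The construction

**Step 1: exponents.** Choose $\eta\in(0,1)$, an integer $m\ge1$, and $a\in(0,1/4)$ such that
$$\gamma:=\frac{3^{1/m}(s+\eta)}2<1,\qquad a+\frac{2^{s/2-1}}{1-2a}\le1. \tag{8}$$

**Step 2: positions.** Let $S$ be the set of points of the unit sphere whose third coordinate is at least $a$. Choose points $e_j,p_j$ $(0\le j<m)$ on the equator so that the $4m$ points $\pm e_j,\pm p_j$ are distinct. Choose $\beta\in(0,1/2]$ so that $\langle y,y'\rangle\le1-5\beta$ whenever $y,y'$ lie in different connected components of
$$S\cup(-S)\cup\{\pm e_j,\pm p_j:0\le j<m\}.$$
Choose $t_0\in(0,\beta/8)$ with $324\,t_0^{2-s}\le1$.

**Step 3: modules.** Choose $r>0$ with
$$r\le\beta/48,\qquad r^s\le\beta^2/16,\qquad 8mr^s\le at_0^s.$$
Put $r_j=r^{3^{j/m}}$. Let $f_{j,\pm},b_{j,\pm},H_j,D_j,h_j,Z_j$ be the objects of the module with data $(e_j,p_j,\beta,r_j)$. Put
$$\omega=2\sum_{j=0}^{m-1}\big(2r_j^s+(\beta r_j/4)^s+r^s\big)\le at_0^s,\qquad c=\tfrac12(\beta r/4)^s.$$
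Choose $\varepsilon_0\in(0,r^2)$ such that $c\varepsilon^\gamma\ge4\varepsilon$ for $0<\varepsilon\le\varepsilon_0$.

Call the sets $S$, $D_j$, $\{b_{j,+}\}$, $\{b_{j,-}\}$, $\{p_j\}$ and their negatives the *sites*. The three sites $D_j,\{b_{j,+}\},\{b_{j,-}\}$ lie within $2\beta$ of $e_j$. Every other site lies in $\{\langle x,e_j\rangle\le1-3\beta\}$. Distinct sites are at distance at least $\beta/2$.

Let $\nu$ be the measure that is uniform with mass $(1-\omega)/2$ on each of $\pm S$, and uniform with mass $r^s$ on each of $\pm D_j$. The area of $S$ is $2\pi(1-a)$. The part of the unit sphere within Euclidean distance $\delta$ of one of its points has area at most $\pi\delta^2$. Hence, for Borel sets $V$,
$$\nu(V)\le\frac{|V|^2}{4(1-a)}\ \text{ if }V\subset S\cup(-S),\qquad
\nu(V)\le|V|^2\ \text{ if $V$ lies in one site}. \tag{9}$$

**Step 4: small pieces.** Let $\ell>0$. In each of $S,D_0,\dots,D_{m-1}$ choose a maximal $\ell$-separated set of points $q$. Partition the site into the corresponding nearest-point cells $V_q$. Each cell lies within $\ell$ of $q$, and $0<\nu(V_q)\le4\ell^2$. Put
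$$\lambda_q=\nu(V_q)^{1/s},\qquad g_q(x)=\lambda_qx+(1-\lambda_q)q,\qquad \lambda=\max_q\lambda_q.$$
Since $s<2$, we have $\lambda=o(\ell)$ as $\ell\to0$. Fix $\ell$ so small that
$$\lambda\le\min(r,\ell/8),\qquad 2\lambda<\varepsilon_0,\qquad \lambda^\eta\le r^s,\qquad
\frac{(1+2\ell/t_0)^2}{1-a}\le\frac1{1-2a}. \tag{10}$$

Our system consists of all the maps $f_{j,\pm}$, $h_j$, $g_q$ and their negatives $-f_{j,\pm}$, $-h_j$, $-g_q$. The $s$-th powers of the ratios sum to $\omega+(1-\omega)=1$. Let $K$ be the attractor and $\mu$ the natural measure. Both are invariant under $x\mapsto-x$.

### 5.2. Diameter and separation

Each map sends $B$ into the $2r$-neighbourhood of its site. The site of $f_{j,\pm}$ is $\{b_{j,\pm}\}$, that of $h_j$ is $\{p_j\}$, and that of $g_q$ is the site containing $q$. Negated maps have the negated sites.

The compact set $Z^*=\bigcap_jZ_j$ contains $0$. Every map of the system sends $Z^*$ into $B$; for $\pm h_j$ this is Lemma 3(c).

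Fix $j$. The maps $f_{j,\pm}$, and the maps $g_q$ with $q\in D_j$, send $Z^*$ into $Z_j$ by Lemma 3(b). Every other map does so by Lemma 3(a), because $1-3\beta+2r\le1-2\beta$.

Thus every map sends $Z^*$ into itself, and $K\subset Z^*\subset B$. The point $x_1$ of the $j$-th module belongs to $K$, and $h_j(x_1)=p_j$. Hence $\pm p_j\in K$, and
$$|K|=2.$$

Pieces from different sites are more than $\beta/4$ apart. The piece $g_q(K)$ lies within $2\lambda$ of $q$, so distinct pieces from the same site are at least $\ell-4\lambda\ge\ell/2$ apart. Therefore the SSC holds, and $\dim_HK=s$.

### 5.3. Mass near the unit sphere

We claim that
$$\mu\{x:|x|>1-\varepsilon\}\ge4\varepsilon\qquad(0<\varepsilon\le\varepsilon_0). \tag{11}$$

Fix $j$ and $\delta\in(0,1)$. Let $i\ge1$ be the least integer with $2\lambda^i\le\delta$. Consider the images of $K$ under compositions of $i$ maps $g_q$ with $q\in D_j$. They lie in $\{\langle x,e_j\rangle\ge H_j-\delta\}$ and have total mass $r^{si}$. By (10),
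$$\mu\{\langle x,e_j\rangle\ge H_j-\delta\}\ge r^{si}\ge r^s\lambda^{\eta(i-1)}\ge\tfrac12r^s\delta^\eta.$$

Take $\delta=r_j^n$, where $n$ is a power of $3$. The map $\Phi_n$ of Lemma 3(d) is a composition of maps of our system, with ratio $\beta\delta/4$. Applying it gives
$$\mu\{|x|>1-\delta^2\}\ge c\,\delta^{s+\eta}.$$

As $j$ and $n$ vary, $\delta$ runs through all the numbers $\delta_l=r^{3^{l/m}}$, $l\ge0$. Given $\varepsilon\le\varepsilon_0$, choose $l$ with $\delta_{l+1}^2\le\varepsilon<\delta_l^2$. Then
$$\mu\{|x|>1-\varepsilon\}\ge c\,\delta_{l+1}^{s+\eta}=c\,\delta_l^{2\gamma}\ge c\,\varepsilon^\gamma\ge4\varepsilon.$$
This proves (11).

### 5.4. The density inequality

Let $U\subset K$ be compact and meet at least two pieces. Write $|U|=2t$. By Lemma 1(b), it remains to show that $\mu(U)\le t^s$. This is trivial if $t=1$.

To the piece $\pm g_q(K)$ associate the cell $\pm V_q$. The $\mu$-mass of the piece equals the $\nu$-mass of the cell. The union of the cells whose pieces meet $U$ has diameter at most $2t+4\ell$.

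**Case 1: $t\le t_0$.** Since $|U|<\beta/4$, all pieces meeting $U$ belong to one site. There are at least two of them, so this site is $\pm S$ or $\pm D_j$, and $2t\ge\ell/2$. By (9),
$$\mu(U)\le(2t+4\ell)^2\le324\,t^2\le t^s.$$

**Case 2: $t_0<t\le1-\varepsilon_0$.** Let $U'$ be the part of $U$ lying in pieces from the sites $\pm S$. By (9) and (10),
$$\mu(U')\le\frac{(t+2\ell)^2}{1-a}\le\frac{t^2}{1-2a}.$$
Every $x\in U'$ has $|x|\ge1-2\lambda>t$. Thus $U'$ and $-U'$ are disjoint, and $\mu(U')\le1/2$. The remaining pieces have total mass $\omega\le at^s$. Since $\min(t^2,1/2)\le2^{s/2-1}t^s$, condition (8) gives
$$\mu(U)\le\Big(a+\frac{2^{s/2-1}}{1-2a}\Big)t^s\le t^s.$$

**Case 3: $t=1-\varepsilon$ with $0<\varepsilon<\varepsilon_0$.** If $|x|>t$, then $U$ contains at most one of $x$ and $-x$. By symmetry and (11),
$$\mu(U)\le1-\tfrac12\mu\{|x|>t\}\le1-2\varepsilon\le t^2\le t^s.$$

Hence $\mathcal H^s(K)=2^s=|K|^s$, and Theorem A is proved. ∎

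## 6. Proof of Theorem B

The notation of Sections 3–5 is no longer in force. Suppose, for a contradiction, that $K\subset\mathbb R^2$ has similarity dimension $s>1$ and, after scaling,
$$|K|=1=\mathcal H^s(K).$$
Put $\mu=\mathcal H^s|_K$, $C=\operatorname{conv}K$ and $C_w=\phi_w(C)$. Since $s>1$, the set $K$ is not contained in a line, so $C$ has interior. Implied constants depend only on the system.

A *coding* of a point $p$ is an infinite word $\mathbf i$ such that $p\in K_{\mathbf i|n}$ for all $n$. Lemma 1(a) has two consequences.

**(F1)** *Every point has finitely many codings.* Suppose $p$ has $M$ distinct codings. For small $\delta$, it lies in the sets $K_w$ for $M$ pairwise incomparable words with $\rho_{\min}\delta<\rho_w\le\delta$. Hence $M(\rho_{\min}\delta)^s\le(2\delta)^s$.

**(F2)** *If $i\ne j$, then $K_j\cap\operatorname{int}C_i=\emptyset$.* Otherwise $C_i$ contains $K_w$ for some word $w$ beginning with $j$. Then $\mu(C_i)>\mu(K_i)=|C_i|^s$, which is impossible.

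### 6.1. The boundary of the convex hull

Tetenov and Davydkin [11] studied the edges and corners of $C$ under a convex open set condition. We adapt some of their ideas, using (F1) and (F2) in place of that condition.

**Lemma 4.** *There is $b>0$ with the following property. If $x,x'$ are extreme points of $C$ with $|x-x'|<b$ and $x\in K_i$, then $x'\in K_i$.*

*Proof.* The extreme points of $C$ lie in $K$ and, since $C$ is planar, form a compact set. If the lemma fails, there is therefore a non-isolated extreme point $p$ lying in $K_i\cap K_j$ for some $i\ne j$. We show that such a point must in fact be isolated.

Let $\mathbf i$ be any coding of $p$. Let $\mathbf j$ be a coding of $p$ with a different first letter, and let $L$ be a supporting line of $C$ at $p$.

*The set $C_{\mathbf i|1}$ has a corner at $p$.* Since $C$ has positive minimal width, $K_{\mathbf j|n}$ contains a point $y_n$ whose distance from $L$ is at least a constant times $\rho_{\mathbf j|n}$. So $y_n\to p$ non-tangentially to $L$. If $L$ were the only supporting line of $C_{\mathbf i|1}$ at $p$, then $y_n\in\operatorname{int}C_{\mathbf i|1}$ for large $n$. This contradicts (F2).

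*The coding leads to a fixed point of a homothety.* Put $p_n=\phi_{\mathbf i|n}^{-1}(p)$. As $C_{\mathbf i|n}\subset C_{\mathbf i|1}$, the points $p_n$ $(n\ge1)$ are corners of $C$ with exterior angles bounded below. There are only finitely many such corners. By (F1), $p_n$ has a unique coding when $n$ is large.

We can therefore choose $n$ such that $q=p_n$ has a unique coding and $\phi_v(q)=q$ for some non-empty word $v$. The orthogonal part of $\phi_v$ maps the tangent cone of $C$ at $q$ into itself. This cone has opening in $(0,\pi)$, so the orthogonal part is the identity or a reflection. Replacing $v$ by $vv$, we may assume that $\phi_v$ is a homothety with centre $q$.

*The set of directions is compact.* Let $W$ be the union of the sets $K_{v'}$, where $v'\neq v$ has the same length as $v$. Then $W$ is compact, $q\notin W$, and
$$K\setminus\{q\}=\bigcup_{k\ge0}\phi_v^k(W).$$
So the set of directions from $q$ to points of $K\setminus\{q\}$ is compact. Hence so is the set of directions from $p$ to points of $K_{\mathbf i|n}\setminus\{p\}$.

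Apply this to each of the finitely many codings of $p$. The resulting sets $K_{\mathbf i|n}$ cover a neighbourhood of $p$ in $K$. It follows that the set of directions from $p$ to $K\setminus\{p\}$ is compact.

This set lies in a closed semicircle, and its two outermost directions are attained by points of $K$. They are not opposite, because $p$ is extreme. Thus $C$ coincides near $p$ with the sector between them, and $p$ is an isolated extreme point. ∎

Write $u(\theta)=(\cos\theta,\sin\theta)$. Let $F(\theta)$ be the set of points of $C$ that maximise $\langle\cdot,u(\theta)\rangle$. If $F(\theta)$ is a non-degenerate segment, we call it an *edge with normal* $\theta$.

For a closed interval $I$ of length at most $1$, let $\Lambda(I)=\bigcup_{\theta\in I}F(\theta)$. This is an arc of $\partial C$ or a point. Its length is $\kappa(I)$, where $\kappa$ is the surface area measure of $C$. This is a finite measure on the circle, and its atoms are the lengths of the edges.

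Suppose $|\Lambda(I)|>0$. Take a longest word $w$ such that $K_w$ contains all extreme points of $C$ in $\Lambda(I)$. The preimages of these points under $\phi_w$ are extreme points of $C$. By Lemma 4 and the maximality of $w$, they form a set of diameter at least $b$. Since also $\Lambda(I)\subset C_w\subset C$, we obtain the following blow-up statement:
$$b\rho_w\le|\Lambda(I)|\le\rho_w,\quad\text{and $C$ and $C_w$ have the same face in each direction of }I. \tag{12}$$

The orthogonal part of $\phi_i$ acts on angles by $\theta\mapsto\alpha_i\pm\theta$. Let $\Gamma\subset\mathbb R$ be the additive group generated by $2\pi$, the numbers $\alpha_i$, and one normal for each of the finitely many edges of length at least $b$. Let $m$ be the number of these generators. For $\gamma\in\Gamma$, let $\|\gamma\|$ be the least possible maximum of the absolute values of the coefficients in an integer representation of $\gamma$.

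**Lemma 5.** *There are $c_0,\tau_0\in(0,1)$ such that the following hold.*

(a) *If $|I|\le\tau_0$ and $|\Lambda(I)|>0$, then some edge with normal in $I$ has length at least $c_0|\Lambda(I)|$.*

(b) *If an edge $E$ has normal $\psi\in[-4\pi,4\pi]$, then $\psi\in\Gamma$ and $\|\psi\|=O(1+\log(1/|E|))$.*

(c) *If edges $E,E'$ have normals $\psi,\psi'\in I$, where $|I|\le1$, then*
$$\|\psi-\psi'\|=O\Big(1+\log\frac{|\Lambda(I)|}{\min(|E|,|E'|)}\Big).$$

*Proof.* (a) If intervals $I_n$ shrink to a point $\psi$, then $\kappa(I_n\setminus\{\psi\})\to0$. By compactness, there is $\tau_0$ such that every interval of length at most $\tau_0$ and $\kappa$-measure at least $b$ contains an atom of mass at least $b/2$.

By (12), $\phi_w^{-1}\Lambda(I)=\Lambda(I')$ for an interval $I'$ with $|I'|=|I|$ and $\kappa(I')\ge b$. So some edge with normal in $I'$ has length at least $b/2$. Its image under $\phi_w$ is the required edge, with $c_0=\min(b/2,1/2)$.

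(b) Apply (12) to $I=\{\psi\}$. Then $\phi_w^{-1}E$ is an edge of length at least $b$. Since $\rho_w\ge|E|$, the word $w$ has length $O(\log(1/|E|))$. The assertion follows from the definition of $\Gamma$.

(c) Apply (12) to $I$. Then $\phi_w^{-1}E$ and $\phi_w^{-1}E'$ are edges of length at least $b\min(|E|,|E'|)/|\Lambda(I)|$. Their normals differ by $\pm(\psi-\psi')$ modulo $2\pi$. Now apply (b). ∎

The next lemma is the Diophantine obstruction.

**Lemma 6.** *Let $L\ge1$. There are no non-zero $\gamma_0,\dots,\gamma_m\in\Gamma$ such that $\|\gamma_i\|\le L$ for all $i$ and*
$$|\gamma_{i+1}|\le\frac{|\gamma_i|}{3\,m!\,L^m}\qquad(0\le i<m).$$

*Proof.* The coefficient vectors are $m+1$ vectors in $\mathbb Z^m$. By Cramer's rule there is a non-trivial integer relation $\sum n_i\gamma_i=0$ with $|n_i|\le m!L^m$. Let $i$ be the first index with $n_i\ne0$. The later terms have total modulus at most $|\gamma_i|/2$, a contradiction. ∎

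### 6.2. Almost diametral directions

Define
$$\Theta_\varepsilon=\{\theta\in\mathbb R:\ x-y=t\,u(\theta)\text{ for some }x,y\in K\text{ and }t\ge1-\varepsilon\}.$$
This set is invariant under translation by $\pi$.

**Lemma 7.** *If $\theta\in\Theta_\varepsilon$ and $E$ is an edge with normal $\psi$, then*
$$|E|^2\le4(\psi-\theta)^2+8\varepsilon.$$
*In particular, if $\varepsilon\le|E|^2/16$, then $|\psi-\theta|\ge|E|/3$.*

*Proof.* Take $x,y,t$ as in the definition, and let $z$ be the midpoint of $E$. Both endpoints of $E$ are within distance $1$ of $y$, so $|z-y|^2\le1-|E|^2/4$. Hence
$$1-\varepsilon-\tfrac12(\psi-\theta)^2\le t\cos(\psi-\theta)=\langle x-y,u(\psi)\rangle\le\langle z-y,u(\psi)\rangle\le1-\tfrac18|E|^2.\qquad∎$$

Since $s>1$, we can fix $c\in(0,1/4]$ with $s(1-c)-c>1$. The following lemma is the trimming step.

**Lemma 8.** *For every sufficiently small $\varepsilon>0$ there are $\theta\in\Theta_\varepsilon$ and an edge $E$ with normal $\psi$ such that $|E|\ge\varepsilon$ and $|\psi-\theta|\le\varepsilon^c$.*

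*Proof.* Let
$$A=\{x\in K:\ |x-y|\ge1-\varepsilon\text{ for some }y\in K\}.$$
Then $|K\setminus A|\le1-\varepsilon$, so Lemma 1(a) gives
$$\mu(A)\ge1-(1-\varepsilon)^s\ge\varepsilon. \tag{13}$$

Suppose the conclusion fails for $\varepsilon$, and put $\tau=\varepsilon^c/2$. Choose $O(1/\tau)$ points $\theta_i\in\Theta_\varepsilon$ that are $\tau$-dense in $\Theta_\varepsilon$ modulo $2\pi$. By Lemma 5(a), each set $\Lambda_i=\Lambda([\theta_i-2\tau,\theta_i+2\tau])$ has diameter at most $\varepsilon/c_0$.

Let $x\in A$. Choose $y\in K$ with $x-y=tu(\theta)$ and $t\ge1-\varepsilon$. We may assume $|\theta-\theta_i|\le\tau$ for some $i$. Write $u=u(\theta)$ and $u^\perp=u(\theta+\pi/2)$. Since $|C|=1$, every $z\in C$ satisfies $\langle z-x,u\rangle\le\varepsilon$.

Pick $z_0\in F(\theta)$ and $z_\pm\in F(\theta\pm\tau)$. These points lie in $\Lambda_i$. We have $0\le\langle z_0-x,u\rangle\le\varepsilon$, and
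$$0\le\langle z_\pm-x,u(\theta\pm\tau)\rangle\le\varepsilon\cos\tau\pm\sin\tau\,\langle z_\pm-x,u^\perp\rangle.$$
Therefore
$$\langle z_-,u^\perp\rangle-\varepsilon\cot\tau\le\langle x,u^\perp\rangle\le\langle z_+,u^\perp\rangle+\varepsilon\cot\tau.$$
It follows that $x$ lies within $O(\varepsilon/\tau)$ of $\Lambda_i$.

Thus $A$ is covered by $O(\varepsilon^{-c})$ sets of diameter $O(\varepsilon^{1-c})$. By Lemma 1(a), $\mu(A)=O(\varepsilon^{s(1-c)-c})$. For small $\varepsilon$ this contradicts (13). ∎

**Lemma 9.** *Let $\delta>0$ be sufficiently small, and let $\theta,\theta'\in\Theta_{\delta^4}$ satisfy $|\theta-\theta'|=\delta$. Then there are $\vartheta\in\{\theta,\theta+\pi\}$ and an edge $E$ with normal $\psi$ such that*
$$|E|\ge\frac{c_0\delta}4,\qquad \frac{c_0\delta}{12}\le|\psi-\vartheta|\le\delta,\qquad
|\Lambda([\vartheta-\delta,\vartheta+\delta])|\le\frac{3\delta}{c_0}.$$

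*Proof.* Pick $z\in F(\theta)-F(\theta+\pi)$ and $z'\in F(\theta')-F(\theta'+\pi)$. Since $|z|\le1$ and $\langle z,u(\theta)\rangle\ge1-\delta^4$, we have $|z-u(\theta)|\le\sqrt2\,\delta^2$. Likewise $|z'-u(\theta')|\le\sqrt2\,\delta^2$. Hence $|z-z'|\ge\delta/2$.

So for one of the two choices of $\vartheta$, the interval $I=[\vartheta-\delta,\vartheta+\delta]$ satisfies $|\Lambda(I)|\ge\delta/4$. Lemma 5(a) provides the edge $E$, and Lemma 7 gives the lower bound on $|\psi-\vartheta|$.

Lemma 7 also shows that every edge with normal in $I$ has length at most $3\delta$. The last inequality therefore follows from Lemma 5(a). ∎

### 6.3. The contradiction

Put $T=3/c$ and $\varepsilon_k=\exp(-T^k)$, so that $\varepsilon_{k+1}^c=\varepsilon_k^3$. Let $N$ be large. For $N\le k\le2N$, Lemma 8 gives $\theta_k\in\Theta_{\varepsilon_k}\cap[0,2\pi)$ and an edge $E_k$ with normal $\psi_k$ such that
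$$|E_k|\ge\varepsilon_k,\qquad |\psi_k-\theta_k|\le\varepsilon_k^c.$$
By Lemma 5(b), $\|\psi_k\|=O(T^{2N})$.

**Step 1: many of the $\theta_k$ are well separated.** We claim that for each $k$, at most $m+1$ indices $j\in[N,k)$ satisfy $|\theta_j-\theta_k|\le\varepsilon_j^c$.

Suppose $j_0<\dots<j_{m+1}$ are such indices, and put $d_i=|\psi_{j_i}-\theta_k|$. Since $\varepsilon_k\le\varepsilon_{j_i}^2/16$, Lemma 7 and the triangle inequality give
$$\varepsilon_{j_i}/3\le d_i\le2\varepsilon_{j_i}^c.$$
Hence $d_{i+1}\le2\varepsilon_{j_i}^3\le6\varepsilon_N^2d_i$. The numbers $\gamma_i=\psi_{j_i}-\psi_{j_{i+1}}$ $(0\le i\le m)$ are therefore non-zero, and
$$|\gamma_{i+1}|\le24\,\varepsilon_N^2|\gamma_i|,\qquad\|\gamma_i\|=O(T^{2N}).$$
Since $\varepsilon_N^2T^{2Nm}\to0$, this contradicts Lemma 6 for large $N$. The claim follows.

Colour the indices greedily, in increasing order, with $m+2$ colours, and take the largest colour class. This gives a set $P_0$ of at least $N/(m+2)$ of the points $\theta_k$, any two of which satisfy
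$$|\theta_j-\theta_k|>\max(\varepsilon_j,\varepsilon_k)^c.$$
Since $c\le1/4$, it follows that
$$\text{if }\theta,\theta'\in P_0\text{ and }0<\delta=|\theta-\theta'|<1,\text{ then }\theta,\theta'\in\Theta_{\delta^4}\text{ and }\delta>\varepsilon_{2N}. \tag{14}$$

**Step 2: one direction has neighbours at many scales.** Let $Q$ be a large integer, independent of $N$, to be fixed in Step 3. As long as $P_i$ has more than one point, divide its convex hull into $2Q$ equal intervals. Let $P_{i+1}$ be the part of $P_i$ in a most populated one. The process ends at a single point $\theta$ after at least $\log(\#P_0)/\log(2Q)$ steps.

Each earlier $P_i$ contains a point at distance $\delta_i\in[|P_i|/2,|P_i|]$ from $\theta$. These distances satisfy $\delta_{i+1}\le\delta_i/Q$.

Discard a bounded number of initial terms. By (14), Lemma 9 then applies to each remaining $\delta_i$. Keep at least half of the terms, so that the resulting $\vartheta$ is always the same. After relabelling, we have distances $\delta_1>\dots>\delta_M$ and corresponding edge normals $\psi'_1,\dots,\psi'_M$, with
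$$M\ge\frac{\log N}{2\log(2Q)}-O(1). \tag{15}$$

For $i<M$ put
$$g_i=\log(\delta_i/\delta_{i+1})\in[\log Q,\,T^{2N}],\qquad\gamma_i=\psi'_i-\psi'_{i+1}.$$
Assume $Q\ge24/c_0$. Lemma 9, together with Lemma 5(c) for $I=[\vartheta-\delta_i,\vartheta+\delta_i]$, gives
$$\frac{c_0\delta_i}{24}\le|\gamma_i|\le2\delta_i,\qquad\|\gamma_i\|=O(g_i). \tag{16}$$
The implied constant does not depend on $Q$ or $N$.

**Step 3: there are too many scales.** There is $G_0$, depending only on the system, such that for every $G\ge G_0$,
$$\#\{i:\ G\le g_i\le e^{\sqrt G}\}\le m. \tag{17}$$
Indeed, suppose there were $m+1$ such indices. By (16), the corresponding numbers $\gamma_i$ would have $\|\gamma_i\|=O(e^{\sqrt G})$, and the ratios of their successive moduli would be $O(e^{-G})$. For large $G$ this contradicts Lemma 6.

Enlarge $G_0$ so that $e^{\sqrt G/2}\ge G$ for all $G\ge G_0$. Now fix $Q\ge\max(e^{G_0},24/c_0)$, and define $G_{l+1}=e^{\sqrt{G_l}}$. Then $G_{l+2}\ge e^{G_l}$, so the sequence $G_l$ grows like a tower of exponentials. In particular it exceeds $T^{2N}$ after $o(\log N)$ steps.

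All the $g_i$ lie in $[G_0,T^{2N}]$. Applying (17) to the intervals $[G_l,G_{l+1}]$ gives $M=o(\log N)$. This contradicts (15) for large $N$, and Theorem B is proved. ∎
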